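# One grain at a time: a short proof of the structure theorem for sand pile lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latapy, Mantaci, Morvan and Phan described how the sand pile lattice SPM(n+1) is assembled from copies of parts of SPM(n). We give a short proof from the definition of the model, quoting no result. The idea is to invert the construction: the parent of a pile is obtained by deleting the leftmost grain on its highest diagonal. The characterization of reachable piles, an input to earlier treatments, comes out of the same argument. We then deduce the self-similarity formula and the theorems on the infinite lattice and the infinite tree, correcting the printed counting formulas.

## 1. Introduction

### The theorem

A *configuration* is a finitely supported sequence $s=(s_1,s_2,\dots)$ of nonnegative integers. Put $d_j(s)=s_j-s_{j+1}$, and let $u_j$ be a single grain in column $j$. Thus $s+u_j$ is the configuration written $s^{\downarrow_j}$ in [1]. When $d_j(s)\ge2$, the *fall at $j$* is allowed:
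$$s\xrightarrow{\,j\,}s-u_j+u_{j+1}.$$
Its result is a *successor* of $s$. Let $SPM(n)$ be the set of configurations reachable by falls from $(n)=nu_1$, and let
$$P_i(n)=\{s\in SPM(n): d_1(s)=\dots=d_i(s)=1\},\qquad P_0(n)=SPM(n).$$
We write $P_i$ when $n$ is fixed.

The construction of [1] starts from $C_0=SPM(n)+u_1$. For $i\ge1$, let $I_i$ be the set of elements of $C_{i-1}$ that have a successor outside $C_0\cup\dots\cup C_{i-1}$, and let $C_i$ be the set of these new successors. The main theorem of [1] identifies these sets and all the edges. It is Theorem 3 there, together with Algorithm 1; we use the numbering of the arXiv version.

**Theorem 1.** Let $n\ge0$.

**(a)** $SPM(n+1)=\bigsqcup_{i\ge0}\,(P_i+u_{i+1})$, a disjoint union.

**(b)** Let $i\ge1$ and $s\in P_{i-1}$. The falls from $s+u_i$ are exactly the following.

- For each fall $s\xrightarrow{j}s'$ with $j>i$, there is the fall $s+u_i\xrightarrow{j}s'+u_i$. Here $s'\in P_{i-1}$.
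- If $d_i(s)\ge1$, there is the fall $s+u_i\xrightarrow{i}s+u_{i+1}$. When $d_i(s)=1$, its target lies in $P_i+u_{i+1}$. When $d_i(s)\ge2$, its target lies in $C_0$ and is reached from $s+u_1$, inside $C_0$, by the falls $i,i-1,\dots,1$.

**(c)** $I_i=P_i+u_i$ and $C_i=P_i+u_{i+1}$ for all $i\ge1$.

### Previous work

The lattice structure of $SPM(n)$ is due to Goles and Kiwi [2] and to Goles, Morvan and Phan [3]. The latter also characterized its elements by forbidden patterns. A proof for a more general model, using reverse moves, is in [4].

The only proof of Theorem 1 that I know is the one in [1]. It proves separate propositions for plateaus, cliffs and steps, works through the first rounds of the construction, and then runs a three-case induction on the round. That the elements produced in each round are *new* is asserted there, but it does not follow from the local analysis of falls. For example,
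$$(2,1)+u_3=(1,1,1)+u_1,$$
so one must know that $(1,1,1)$ is unreachable. Such facts come from the forbidden-pattern theorem, which [1] quotes from [3].

The closest later work is by Fang and Mantaci [5]. They subtract a staircase from the pile, derive inequality (A) below from the forbidden-pattern theorem, and cut the pile at the leftmost *minimum* of what remains. This gives a different decomposition, into a binary word, a stack of layers and a smaller pile. Corteel and Gouyou-Beauchamps [6] studied the generating function of $|SPM(n)|$.

### What is new

The contribution is the proof. Its key step is Lemma 2, which removes one grain at the leftmost *maximum* and so inverts the construction explicitly. This one step shows that the pieces in (a) cover $SPM(n+1)$, that they are disjoint, and that every configuration satisfying (A) is reachable. No forbidden patterns, reverse moves or lattice theory are needed.

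The other ingredients are familiar. Inequality (A) appears in [4] and [5], and rolling a grain down a staircase is used in [1] and [5]. The computation for (b) condenses Propositions 1–3 of [1].

Section 2 is the whole proof of Theorem 1. Sections 3–5 derive the other structural theorems of [1]. We do not discuss its running-time claims.

## 2. Proof of Theorem 1

The *level* of column $j$ is $a_j=s_j+j$. It records the diagonal on which the top of the column lies. In these terms:

- a fall at $j$ is allowed exactly when $a_j>a_{j+1}$;
- $d_1=\dots=d_i=1$ exactly when the first $i+1$ levels are equal.

Call a configuration *admissible* if
$$a_k\le a_j+1\quad\text{whenever } j<k \text{ and column } k \text{ is nonempty}.\tag{A}$$
The *peak* of a nonzero configuration is the leftmost column of greatest level among its nonempty columns.

**Lemma 1.** Every element of $SPM(n)$ is admissible.

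*Proof.* The configuration $(n)$ is admissible. Consider a fall at $r$ from an admissible configuration. Column $r$ was nonempty, and the levels $a_r>a_{r+1}$ become $a_r-1$ and $a_{r+1}+1$. These two new levels satisfy (A) with each other. Both are at most the old $a_r$, so they satisfy (A) with the columns to their left. Both are at least the old $a_{r+1}$, so they satisfy (A) with the columns to their right. ∎

**Lemma 2.** A nonzero admissible $t$ can be written in exactly one way as $t=s+u_p$, where $s$ is admissible and its first $p$ levels are equal. The index $p$ is the peak of $t$.

*Proof.* Let $p$ be the peak of $t$ and let $h+1$ be its level. The columns to its left are nonempty and have level at least $h$, by (A). They have level at most $h$, by the choice of $p$. So the first $p$ levels of $s=t-u_p$ all equal $h$. Removing the grain can only endanger the inequalities (A) with $j=p$, and these hold because no nonempty column has level above $h+1$.

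Conversely, let $s$ be admissible with its first $p$ levels equal to $h$. By (A) with $j=1$, its nonempty columns have level at most $h+1$. Hence $p$ is the peak of $s+u_p$. ∎

**Lemma 3.** If $s\in P_i(n)$, then $s+u_{i+1}\in SPM(n+1)$.

*Proof.* An extra grain in column 1 blocks no fall, so $s+u_1\in SPM(n+1)$. For $j\le i$ we have $d_j(s+u_j)=2$. So the extra grain rolls down: $s+u_1\to s+u_2\to\dots\to s+u_{i+1}$. ∎

**Proof of (a).** Let $A(n)$ be the set of admissible configurations with $n$ grains. Clearly $A(0)=SPM(0)$. If $A(n)=SPM(n)$, then Lemmas 1, 2 and 3 give, in turn,
$$SPM(n+1)\ \subseteq\ A(n+1)\ \subseteq\ \bigcup_{i\ge0}(P_i+u_{i+1})\ \subseteq\ SPM(n+1).$$
By induction, equality holds throughout for every $n$. The union is disjoint because the elements of $P_i+u_{i+1}$ have peak $i+1$.

**Proof of (b).** The difference $d_j(s+u_i)$ is at most $1$ for $j<i$, equals $d_i(s)+1$ for $j=i$, and equals $d_j(s)$ for $j>i$. This gives the list of falls. A fall at $j>i$ leaves the first $i$ columns unchanged, so $s'\in P_{i-1}$.

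If $d_i(s)=1$, then $s\in P_i$. If $d_i(s)\ge2$, the falls $i,i-1,\dots,1$ can be applied to $s$ in this order, since each raises the difference on its left from 1 to 2. They lead to $s-u_1+u_{i+1}$. Adding $u_1$ along this path gives the required path in $C_0$.

**Proof of (c).** Suppose $C_j=P_j+u_{j+1}$ for all $j<i$. By (b), every successor of an element $s+u_i$ of $C_{i-1}$ lies in $C_{i-1}\cup C_0$, apart from the successors $s+u_{i+1}$ with $s\in P_i$. By (a), these are new. ∎

We have also proved the following.

**Corollary.** $SPM(n)$ is the set of admissible configurations with $n$ grains, and $C_i$ is the set of elements of $SPM(n+1)$ with peak $i+1$.

Since $a_k-a_j=\sum_{j\le m<k}(1-d_m)$, the first assertion is the characterization of [3]: a partition is reachable exactly when any two of its plateaus ($s_m=s_{m+1}>0$) are separated by a cliff ($d_m\ge2$).

*Example.* The pile $(5,4,4,2,2)$ has levels $6,6,7,6,7$. It is admissible with peak 3, so it belongs to $C_2$. Its parent is $(5,4,3,2,2)$.

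## 3. Self-similarity

Let $\sigma_i=(i,i-1,\dots,1)$, with $\sigma_0=0$. Put $P_i(N)=\varnothing$ for $N<0$.

**Theorem 2** (cf. [1, Theorem 4]). For $i,N\ge0$,
$$P_i(N)=T\ \sqcup\ \big(P_i(N-i-1)+u_1+\dots+u_{i+1}\big)\ \sqcup\ \bigsqcup_{k>i}\big(P_k(N-1)+u_{k+1}\big),$$
where $T=\{\sigma_i\}$ if $N=i(i+1)/2$, and $T=\varnothing$ otherwise.

*Proof.* An element of $P_i(N)$ has column $i+1$ empty exactly when it is $\sigma_i$. Sort the other elements by their peak. Their first $i+1$ levels are equal, so the peak is either 1 or $k+1$ with $k>i$.

Those with peak $k+1$ form $P_k(N-1)+u_{k+1}$, by the Corollary. This whole set lies in $P_i(N)$, since its elements have their first $k$ levels equal.

If the peak is 1, no nonempty column has level above $a_1$, so lowering the first $i+1$ columns by one preserves (A). Conversely, raising these columns in an element of $P_i(N-i-1)$ preserves (A), makes column $i+1$ nonempty, and gives peak 1. ∎

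Write $[\cdot]$ for the indicator of a condition. The numbers $p_{i,N}=|P_i(N)|$ therefore satisfy
$$p_{i,N}=[N=i(i+1)/2]+p_{i,N-i-1}+\sum_{k>i}p_{k,N-1},\qquad |SPM(N)|=p_{0,N}.$$

*Remark.* In [1], $T$ is $\{\sigma_k\}$ whenever $N=k(k+1)/2$ with $k\ge i$. For $k>i$, this staircase already lies in the second term; for example, $(2,1)=(1)+u_1+u_2$. So the set equality printed there follows from Theorem 2, but that union is not always disjoint. The recurrence in [1, Corollary 1] should be replaced by the one above.

## 4. The finite and infinite lattices

Let $S=\bigsqcup_n SPM(n)$. Its *moves* are the falls together with the move $s\xrightarrow{0}s+u_1$. By Lemma 3, $S$ is exactly the set reachable from $0$ by moves. Write $s\ge t$ if $t$ is reachable from $s$.

For $j\ge0$ put $\kappa_j(s)=\sum_{m>j}s_m$. The vector $\kappa(s)$ determines $s$. Move $j$ increases $\kappa_j$ by one and fixes the other coordinates. Hence $\ge$ is a partial order whose covering relations are the moves. On $SPM(n)$ it is the order generated by falls.

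Let $SPM(\infty)$ be the set reachable by falls from a single infinite column, also ordered by reachability.

**Theorem 3** (cf. [1, Theorems 5–7 and Propositions 4, 8, 9]).

1. $S$ is a lattice. We have $s\ge t$ if and only if $\kappa(s)\le\kappa(t)$, and $\kappa(\inf(s,t))=\max(\kappa(s),\kappa(t))$, both coordinatewise. The sets $SPM(n)$ and $\bigsqcup_{m\le n}SPM(m)$ are sublattices.
2. The map $\chi(s)=(\infty,s_1,s_2,\dots)$ is a lattice isomorphism $S\to SPM(\infty)$ that takes move $j$ to the fall at $j+1$.
3. The map $s\mapsto s+u_1$ is a lattice embedding $SPM(n)\to SPM(n+1)$.
4. The map $\pi(s)=(\infty,s_2,s_3,\dots)$ is a lattice embedding $SPM(n)\to SPM(\infty)$.

*Proof.* (1) We use the standard exchange argument for chip-firing [4, 7]. Fix $s\in S$. We claim that for every $t\in S$ there is $w\le s$ with $\kappa(w)=\max(\kappa(s),\kappa(t))$. For $t=0$ take $w=s$. Suppose $w$ works for $t$, and let $t\xrightarrow{j}t'$. If the maximum is unchanged, keep $w$. Otherwise $\kappa_j(w)=\kappa_j(t)$, while $\kappa(w)\ge\kappa(t)$. For $j\ge1$, the identity $d_j=\kappa_{j-1}-2\kappa_j+\kappa_{j+1}$ then gives $d_j(w)\ge d_j(t)\ge2$. Move 0 is always allowed. So we can apply move $j$ to $w$, which proves the claim.

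The descriptions of the order and the infimum follow. The common upper bounds of $s$ and $t$ form a finite nonempty set, and its infimum is $\sup(s,t)$. The sets $\{\kappa_0=n\}$ and $\{\kappa_0\le n\}$ are order-convex, are closed under infima, and have greatest elements. So they are sublattices.

(2) The fall from the infinite column is always allowed and acts as move 0. The fall at $j+1$ in $\chi(s)$ is the fall at $j$ in $s$. So $\chi$ is an isomorphism of the graphs that define the two orders.

(3) The map only adds 1 to $\kappa_0$, so it is an order embedding that preserves infima. It remains to show that $z=\sup(x,y)$ lies in its image $C_0$ whenever $x,y\in C_0$. By (1), the order on $SPM(n+1)$ is comparison of prefix sums.

Let $h=\max(x_1,y_1)$. Since $x$ and $y$ have peak 1, they fit inside $\sigma_h$ column by column. Let $g$ be obtained by filling the columns of $\sigma_h$ from left to right with $n+1$ grains. Then $g$ is admissible and $g\ge x,y$, so $g\ge z$. Thus $z_1=h$, and no prefix sum of $z$ exceeds that of $\sigma_h$. If $z$ had peak $p>1$, then by Lemma 2 its first $p$ columns would be those of $\sigma_h+u_p$, a contradiction. So $z\in C_0$.

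(4) The map $\pi$ only forgets the constant coordinate $\kappa_0=n$. By (1) and (2), it is an order embedding that preserves infima. Let $z$ be an upper bound of $\pi(s)$ and $\pi(t)$. The falls leading to $z$ are also allowed from $(m)$ for large $m\ge n$, so $z=\pi(z')$ for some $z'\in SPM(m)$. This $z'$ lies above $s+(m-n)u_1$ and $t+(m-n)u_1$. By (3), it lies above $\sup(s,t)+(m-n)u_1$. Hence $z\ge\pi(\sup(s,t))$, and $\pi$ preserves suprema. ∎

## 5. The infinite tree

For $s\in S$, call $s+u_p$ the *$p$-th son* of $s$ when the first $p$ levels of $s$ are equal, and label that edge $p$. By Theorem 1(a), this makes $S$ a tree rooted at $0$, whose nodes at depth $n$ form $SPM(n)$. It is the tree $SPT(\infty)$ of [1].

Call $s$ *$k$-flat* if $a_1=\dots=a_k\ge a_{k+1}$; every $s$ is 0-flat. For a $k$-flat $s$, let $X_k(s)$ consist of $s$, its first $k$ sons, and all their descendants. Thus $X_0(s)$ is a single node.

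**Theorem 4** (cf. [1, Proposition 12 and Theorem 9]). The labelled tree $X_k=X_k(s)$ does not depend on $s$. For $k\ge1$, define a *$k$-block* to be a path $s^0,\dots,s^k$ with edge labels $k,k-1,\dots,1$, carrying a copy of $X_{k-1-j}$ rooted at $s^j$ for each $0\le j<k$. Then:

1. $X_k$ is a $k$-block with a copy of $X_k$ rooted at its last node.
2. $SPT(\infty)$ is a 1-block, followed by a 2-block, followed by a 3-block, and so on. The path of the $k$-block runs from $\sigma_{k-1}$ to $\sigma_k$.

*Proof.* Suppose the first $k$ levels of $s$ equal $h$. Starting from $s^0=s$, add a grain to columns $k,k-1,\dots,1$ in turn, obtaining $s^1,\dots,s^k$. The node $s^0$ is $(k-1)$-flat, and its $k$-th son is $s^1$. For $0<j<k$, the levels of $s^j$ begin with $k-j$ copies of $h$, followed by $h+1$. So $s^j$ is $(k-1-j)$-flat and has exactly $k-j$ sons, the last being $s^{j+1}$.

If $s$ is $k$-flat, then $s^k$ is $k$-flat and has exactly $k$ sons. This gives the recursion in (1). It determines the labelled tree, by induction on $k$ and on depth, so the tree does not depend on $s$.

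If $s=\sigma_{k-1}$, then $s$ has exactly $k$ sons and $s^k=\sigma_k$. This gives (2). ∎

The subtree called $N_k$ in [1] is the part of $X_k$ rooted at $s^1$. The nodes of the infinite path in (2) have no cliff, so they are the fixed points of the lattices $SPM(n)$.

**Counting.** Let $c(l,k)$ be the number of nodes of $X_k$ at depth $l\ge1$, and put $c(l,k)=0$ for $l\le0$. Then $c(l,0)=0$, and Theorem 4 gives
$$c(l,k)=[l\le k]+c(l-k,k)+\sum_{j=0}^{k-1}c(l-j,\,k-1-j)\qquad(l,k\ge1),$$
$$|SPM(n)|=1+\sum_{k\ge1}\sum_{j=0}^{k-1}c\Big(n-\tfrac{k(k+1)}2-j,\ k-j\Big).$$
These are Theorem 10 and Corollary 2 of [1], with two corrections. The indicator is printed there as $[k\le l]$, which gives $c(2,3)=3$ instead of 4. The offset is printed as $k(k-1)/2$, which gives $|SPM(1)|=2$ instead of 1.

Finally, let $F_k(q)$ count all nodes of $X_k$ by depth, and put $G_k=\sum_{j=0}^kq^jF_{k-j}$, so that $G_0=1$. Part (1) says $F_k=G_{k-1}+q^kF_k$. Hence
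$$G_k=F_k+qG_{k-1}=\Big(q+\frac1{1-q^k}\Big)G_{k-1}.$$
Part (2) now yields the known generating function (see [6] and OEIS A056219):
$$\sum_{n\ge0}|SPM(n)|\,q^n=\sum_{k\ge0}q^{k(k+1)/2}\prod_{j=1}^k\Big(q+\frac1{1-q^j}\Big).$$
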